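\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\CC}{\mathbb C}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\par\noindent{\LARGE\bf Generalized symmetries of Kolmogorov backward\\ equations with arbitrary diffusivity and drift\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We classify the generalized symmetries of all orders for the equations
$u_t+xu_y=A^2(x)u_{xx}+A^1(x)u_x+A^0(x)u$ with arbitrary analytic coefficients, $A^2\ne0$.
These symmetries are generated by Lie symmetries unless the equation reduces to one of five explicit forms.
Each of these forms admits exactly one additional generator, which is of order two.
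In particular, we find the generalized symmetry algebras of all Kolmogorov backward equations with power diffusivity~$|x|^\beta$,
solving a problem of Koval, Dos Santos Cardoso-Bihlo and Popovych.
Adding a drift can create a genuinely higher-order symmetry precisely when $\beta\in\{-1,1,4,6\}$.
If the coefficients may also depend on~$t$ and~$y$, then generators of arbitrarily high order occur.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Ultraparabolic equations with the transport part $u_t+xu_y$ go back to Kolmogorov's study of Brownian motion~\cite{kolm}.
With coefficients depending on~$x$, they model cell populations~\cite{rote} and prices of Asian options~\cite{baru}.
We consider the class~$\mathcal K$ of equations
\begin{gather}\label{eq:K}
u_t+xu_y=A^2(x)u_{xx}+A^1(x)u_x+A^0(x)u,\quad A^2\ne0,
\end{gather}
with real analytic coefficients. All considerations are local.

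Extending~\cite{zhan}, Koval, Dos Santos Cardoso-Bihlo and Popovych~\cite{KCP} solved the group classification problem for the equations
\[
\mathcal F_{\alpha\beta}\colon\quad u_t+xu_y=|x-\alpha|^\beta u_{xx}.
\]
Their essential Lie invariance algebras have dimension eight for $\beta\in\{0,5\}$, five for $\beta\in\{2,3\}$ and four otherwise.
Much less was known about symmetries of higher order.
For $\beta=0$, and thus for $\beta=5$, they are generated by Lie symmetries~\cite{PKP}.
The same was conjectured for $\beta=2$ in~\cite{KP}.
The remaining exponents were left in \cite[Section~9]{KCP} as an open problem.
It was also asked there which further properties distinguish the exponents $-1,0,\dots,6$,
four of which had been singled out only by their Lie reductions.

We extend the classification of~\cite{KCP} from Lie symmetries to symmetries of every order,
and from power diffusivity to the entire class~$\mathcal K$.
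The main result, Theorem~\ref{thm:Main}, describes the generalized symmetry algebra of each equation~\eqref{eq:K}.
This algebra is generated by Lie symmetries if and only if the equation is not equivalent to one of the \emph{exceptional equations}
\begin{gather*}
\mathcal E_1\colon\quad u_{xx}=u_t+x^2u_y+xu,\\
\mathcal E_2\colon\quad u_{xx}=xu_t+(x^2+\kappa)u_y+\gamma u,\quad(\kappa,\gamma)\ne(0,0),\\
\mathcal E_3\colon\quad u_{xx}=xu_t+x^2u_y+\left(1+\frac1x+\frac3{4x^2}\right)u,\\
\mathcal E_4\colon\quad u_{xx}=xu_t+(x^2+1)u_y+\left(\frac14+\frac1{x-1}+\frac2{(x-1)^2}\right)u,\\
\mathcal E_5\colon\quad u_{xx}=xu_t+(x^2+\kappa)u_y+\frac{6x^2+2\kappa}{(x^2-\kappa)^2}u,\quad\kappa\ne0.
\end{gather*}
A simple example is the equation $u_t+xu_y=x^{-1}(u_{xx}+2u_x)$, which is equivalent to~$\mathcal E_2$ with $(\kappa,\gamma)=(0,1)$.
Its essential Lie invariance algebra is only $\langle\p_t,\p_y,u\p_u\rangle$, but it admits the recursion operator
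\[
t(3\D_t^2-4\D_y)+4y\D_t\D_y+(x\D_t-2)\D_x+x\D_t.
\]
None of the equations~$\mathcal F_{\alpha\beta}$ is exceptional, which settles the above problem and confirms the conjecture.

After fixing the equivalence in Section~\ref{sec:Equiv},
we derive in Section~\ref{sec:Det} two systems of ordinary differential equations that govern the symmetries.
They are two-parameter analogues of string equations~\cite{moor} and of the equations for ladder operators~\cite{vese}.
Section~\ref{sec:Sing} restricts the complex singularities of their solutions,
using the trivial-monodromy criterion of Duistermaat and Gr\"unbaum~\cite{duis}.
The two systems are solved in Sections~\ref{sec:Pencils} and~\ref{sec:Pot}.
Our use of differential Galois groups is modeled on Singer's approach~\cite{sing} to a theorem of Harris and Sibuya~\cite{harr}.
The classification is completed in Section~\ref{sec:Main},
where the linearity of symmetries is deduced from a finiteness property, following the idea of Shapovalov and Shirokov~\cite{shap}.
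In Section~\ref{sec:Power}, we return to power diffusivity
and show that no bound on the order of generators holds for general linear ultraparabolic equations.

\section{Equivalence transformations}\label{sec:Equiv}

Multiplying~$u$ by a function of~$x$, we write~\eqref{eq:K} as
\begin{gather}\label{eq:N}
u_{xx}=f(x)u_t+g(x)u_y+V(x)u,\quad fg'-f'g\ne0.
\end{gather}
We call $\Pi:=\langle f,g\rangle$ the \emph{pencil} and~$V$ the \emph{potential} of this equation.
Two equations are called \emph{equivalent} if, near generic points, their forms~\eqref{eq:N} are related by a linear change of $(t,y)$ combined with
\[
\tilde x=z(x),\quad \tilde u=(z')^{1/2}{\rm e}^{\lambda t+\mu y}u.
\]
The linear change replaces the basis of~$\Pi$, and the exponential factor adds an element of~$\Pi$ to~$V$.
The change of coordinate acts by $f=z'^2\tilde f$, $g=z'^2\tilde g$ and $V=z'^2\tilde V-\frac12\{z,x\}$,
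where $\{z,x\}$ is the Schwarzian derivative.
Unless stated otherwise, we allow complex transformations.

A coordinate~$x$ is \emph{canonical} if $g=xf$ for some basis of~$\Pi$.
In such a coordinate, \eqref{eq:N} is again of the form~\eqref{eq:K}.
The diffusivity~$x^\beta$ corresponds to the pencil $\Pi_\beta:=\langle x^{-\beta},x^{1-\beta}\rangle$.
The first assertion of the following lemma is essentially contained in \cite[Section~2]{KCP}.

\begin{lemma}\label{lem:Equiv}
The pencils $\Pi_\beta$ and~$\Pi_{\tilde\beta}$ are equivalent if and only if $\tilde\beta\in\{\beta,5-\beta\}$.
The coordinate changes preserving~$\Pi_0$ are affine, and those preserving~$\Pi_2$ are scalings.
The pencils $\langle1,{\rm e}^x\rangle$, $\langle1,x^2\rangle$ and $\langle x,x^2\rangle$ are equivalent to $\Pi_2$, $\Pi_1$ and $\Pi_{-1}$, respectively,
whereas $\langle x,x^2+\kappa\rangle$ with $\kappa\ne0$ is equivalent to no~$\Pi_\beta$.
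\end{lemma}

\begin{proof}
Two canonical coordinates are related by $\tilde x=(c_1x+c_2)/(c_3x+c_4)$, and then $\tilde f$ is proportional to $(c_3x+c_4)^5f$.
Comparing zeros and singularities gives the first two assertions.
The three equivalences are seen in the coordinate~$g/f$.
For the last pencil, in the canonical coordinate $\xi=x+\kappa/x$ we have $f=x^5(x^2-\kappa)^{-2}$.
The substitution $x\mapsto\kappa/x$ multiplies this function by $\kappa^3x^{-6}$.
Hence $f_\xi/f$ is not rational in~$\xi$, in contrast to what holds for~$\Pi_\beta$ in every canonical coordinate.
\end{proof}

\section{Determining equations}\label{sec:Det}

As parametric derivatives of~\eqref{eq:N}, we take $\p_t^i\p_y^ju$ and $\p_t^i\p_y^ju_x$.
Any values of finitely many of them at a point are attained by a solution that is polynomial in $(t,y)$.
A linear generalized symmetry~\cite{olve} has a unique representative $(\mathrm Qu)\p_u$ with $\mathrm Q=p+q\D_x$,
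where $p$ and~$q$ are polynomials in $\zeta=(\tau,\eta):=(\D_t,\D_y)$ with coefficients depending on $(t,x,y)$, written on the left.
These operators form an associative algebra~$\Upsilon$ under composition modulo the equation.
Let $\Upsilon^n$ be its subspace of operators of order at most~$n$.
Thus $\Upsilon^1$ consists of the \emph{Lie-symmetry operators}. Denote
\[
W:=\tau f+\eta g,\quad U:=W+V,\quad L_q\phi:=2\phi q'+\phi'q,\quad M_Uq:=L_qU-\tfrac12q''',
\]
where the prime stands for~$\p_x$.
The condition $\mathrm Q\in\Upsilon$ is equivalent to
\begin{gather}\label{eq:Det}
p''+L_qU=fp_t+gp_y,\quad 2p'+q''=fq_t+gq_y.
\end{gather}

Two special cases will control the general one.
In both, $p$ and~$q$ depend only on $(x,\zeta)$.
First, if $th^1(\zeta)+yh^2(\zeta)+p+q\D_x\in\Upsilon$, then up to a polynomial in~$\zeta$ this operator is
\begin{gather}\label{eq:Q}
\mathrm Q=th^1+yh^2+q\D_x-\tfrac12q',
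\end{gather}
and \eqref{eq:Det} reduces to
\begin{gather}\label{eq:S}\tag{S}
M_Uq=h,\quad h:=h^1f+h^2g.
\end{gather}
Second, for the operator ${\rm e}^{\lambda t+\mu y}(p+q\D_x)$ with $\varphi:=\lambda f+\mu g\ne0$,
set $P:=p+\frac12q'$ and rename $V+\frac12\varphi$ as~$V$.
Then \eqref{eq:Det} becomes
\begin{gather}\label{eq:L}\tag{L}
M_Uq=h,\quad h:=\varphi P,\quad 2P'=\varphi q.
\end{gather}
By a solution of~\eqref{eq:S} or~\eqref{eq:L} we mean one that is polynomial in~$\zeta$ and has $q\ne0$.
Both systems keep their form under changes of coordinate if $q$ is treated as a vector field and $P$ as a function.

\begin{lemma}\label{lem:Inverse}
Let $x$ be canonical, $\rho:=f^{1/2}$ and $\theta:=\tau+x\eta$.
For a form~$v$ of degree $k-1$ in~$\zeta$, write
$\rho v=\sum_{j<k}r_j\theta^j\eta^{k-1-j}$ and $L_vW=\rho\sum_{j\leqslant k}s_j\theta^j\eta^{k-j}$, and set $r_k:=0$. Then
\begin{gather}\label{eq:Inverse}
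r_j=\sum_{i=0}^jc_{ij}s_i^{(j-i)},\quad c_{ij}:=\frac{(-2)^{j-i}}{(2i+1)(2i+3)\cdots(2j+1)},\quad j=0,\dots,k.
\end{gather}
In particular, $L_vW=0$ implies $v=0$.
\end{lemma}

\begin{proof}
We have $L_vW=\rho\big(2\theta(\rho v)'+\eta\rho v\big)$ and $\theta'=\eta$. Hence $s_j=(2j+1)r_j+2r_{j-1}'$.
\end{proof}

It follows that the operators in~$\Upsilon$ whose coefficients do not depend on $(t,y)$ are the polynomials in~$\zeta$ with constant coefficients.
Indeed, for them $M_Uq=0$, so that $q=0$ and $p'=0$.

For a solution of~\eqref{eq:S} or~\eqref{eq:L}, let $m:=\deg_\zeta q$, and let $q_j$, $h_j$ and~$P_j$ denote the components of degree~$j$ in~$\zeta$.
Then $\deg_\zeta h=m+1$ and
\begin{gather}\label{eq:Top}
L_{q_m}W=h_{m+1},\qquad L_{q_{j-1}}W+M_Vq_j=h_j,\quad j\leqslant m.
\end{gather}
For~\eqref{eq:L} we have $P_{m+1}'=0$. Thus, in both cases the coefficients of~$h_{m+1}$ belong to~$\Pi$.
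Let $F$ be the differential field generated over~$\CC$ by a canonical coordinate~$x$ and by~$\rho$.

\begin{lemma}\label{lem:ODE}
In a canonical coordinate, a solution of~\eqref{eq:S} or~\eqref{eq:L} has the following properties.

(i) The coefficients of~$q$ and~$P$ are polynomials in $x$, $f^{-1}$, $f$, $V$ and derivatives of~$f$ and~$V$.
Those of~$h_m$ do not involve~$V$, and those of~$\rho q_m$ are $\CC[x]$-linear combinations of $\rho,\rho',\dots$.

(ii) The function~$\rho$ satisfies a nontrivial homogeneous linear differential equation over~$\CC(x)$.
Some $\CC[x]$-linear combination of the coefficients of~$q_m$ is a nonzero polynomial~$\pi(x)$.

(iii) There is a nonzero linear differential operator~$\Lambda$ over~$F$ with $\Lambda(V/\rho)\in F$.
If $\rho'/\rho\in\CC(x)$, then $\Lambda$ has coefficients in~$\CC(x)$ and $\Lambda(V/\rho)\in\CC(x)[\rho,\rho^{-1}]$.
\end{lemma}

\begin{proof}
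(i) For~\eqref{eq:S}, apply Lemma~\ref{lem:Inverse} successively to the equations~\eqref{eq:Top}. For~\eqref{eq:L}, use in addition the identity
\begin{gather}\label{eq:J}
J'=qM_Uq,\quad J:=Uq^2-\tfrac12qq''+\tfrac14q'^2.
\end{gather}
It shows that $J-P^2$ does not depend on~$x$.
The component of degree $m+1+j$ of $J-P^2$ expresses~$P_j$ through the $q_i$ with $i\geqslant j$ and the~$P_i$ with $i>j$,
and $V$ does not occur in it for $j=m$.

(ii) Write $h_{m+1}=\rho^2\sum_i\pi_i(x)\theta^i\eta^{m+1-i}$ with polynomials~$\pi_i$, and let $j$ be the least index with $\pi_j\ne0$.
For $v=q_m$ we have $s_i=\pi_i\rho$.
The equality $r_{m+1}=0$ is then an equation for~$\rho$ of order exactly $m+1-j$. In particular, $j\leqslant m$.
By~\eqref{eq:Inverse}, the lowest term of~$q_m$ in~$\theta$ is $\pi\theta^j\eta^{m-j}$ with $\pi:=\pi_j/(2j+1)$.

(iii) Take $v=q_{m-1}$, for which $L_vW=h_m+\frac12q_m'''-q_mV'-2q_m'V$.
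The equality $r_m=0$ is an equation of the required form.
The coefficient of $V^{(m+1-j)}$ in it equals $c_{jm}\frac{2j+1}{2j-1}\frac\pi\rho\ne0$.
\end{proof}

\section{Singularities of coefficients}\label{sec:Sing}

We use the following standard facts on Picard--Vessiot extensions~\cite{put}.
The Galois group is a linear algebraic group acting on the solution space,
and its identity component fixes exactly the elements that are algebraic over the base field.
Like any connected linear algebraic group over~$\CC$, this component is generated by subgroups isomorphic to
the additive group~$\mathbb G_{\rm a}$ or the multiplicative group~$\mathbb G_{\rm m}$.

We say that a solution of~\eqref{eq:S} is of \emph{Lie type} if $q$ is the product of a function of~$\zeta$ and a function of~$x$.

\begin{lemma}\label{lem:Algebraic}
If \eqref{eq:L} has a solution, or \eqref{eq:S} has a solution that is not of Lie type, then $V$ is algebraic over~$F$.
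\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ODE}(iii), $V$ lies in a Picard--Vessiot extension of~$F$.
Suppose that a subgroup $\{\sigma_s\}$ isomorphic to~$\mathbb G_{\rm a}$ or~$\mathbb G_{\rm m}$ moves~$V$.
If $\phi$ is a differential polynomial in~$V$ over~$F[\zeta]$, then $\sigma_s\phi$ is a polynomial or a Laurent polynomial in~$s$.
Let $|\phi|$ be its largest exponent.
Since the group fixes constants, $|\phi|\geqslant1$ implies $|\phi'|=|\phi|$ for~$\mathbb G_{\rm m}$ and $|\phi'|\geqslant|\phi|-1$ for~$\mathbb G_{\rm a}$.
Inverting~$s$ if necessary, we have $n:=|V|\geqslant1$.
Moreover, $k:=|q|\geqslant0$ because $q_m$ is fixed. Hence $|J|=n+2k$.

For~\eqref{eq:S}, $|J'|=|qh|=k$. Therefore the subgroup is~$\mathbb G_{\rm a}$ and $k=0$, that is, $q$ is fixed.
Then $L_q(\sigma_sV-V)=0$, so $q^2(\sigma_sV-V)$ does not depend on~$x$, and the solution is of Lie type.

For~\eqref{eq:L}, $|P|=k+n/2$ and $|P'|=k$. Therefore the subgroup is~$\mathbb G_{\rm a}$ and $n=2$.
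Let $\delta$ be the derivation generating it.
By~\eqref{eq:Top} and Lemma~\ref{lem:ODE}(i), $L_{\delta q_{m-1}}W+L_{q_m}\delta V=0$.
For the form $r:=2W\delta q_{m-1}+q_m\delta V$ of degree~$m$, this gives
\[
\big(rW^{-1/2}\big)'=-\tfrac12P_{m+1}\,\varphi\,W^{-3/2}\delta V.
\]
Restrict~$\zeta$ to a generic affine line.
At a zero of~$P_{m+1}$ of multiplicity~$i$, the $(i-1)$-jet of $rW^{-1/2}$ along this line does not depend on~$x$.
There are $m+1$ zeros counted with multiplicity, so Hermite interpolation shows that the coefficients of~$r$ are algebraic over~$F$.
Hence so is~$\delta V$. Then $\delta^2V=0$, which contradicts $n=2$.
\end{proof}

The next lemma is the key step.
We need the following result \cite[Proposition~3.3]{duis}.
If $v=l(l+1)w^{-2}+O(w^{-1})$ is meromorphic at $w=0$, where $l\in\mathbb N_0$,
then all solutions of $\psi''=(v+\tau)\psi$ are single-valued for all~$\tau$
if and only if $v$ contains none of the powers $w^{-1},w,\dots,w^{2l-1}$.

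\begin{lemma}\label{lem:Local}
Consider a solution of~\eqref{eq:S} or~\eqref{eq:L} in a coordinate~$w$ such that $f=1$
and such that $g$, $V$ and the coefficients of~$q$ and~$P$ are convergent Puiseux series in~$w$.
Suppose that $g=o(1)$ and $q_m=c(\zeta)+o(1)$ as $w\to0$, where $c\ne0$.
Then $g$ and~$V$ are Laurent series, $V=l(l+1)w^{-2}+O(1)$ with $l\in\mathbb N_0$,
and $g$ contains no odd powers of~$w$ below~$w^{2l}$.
All solutions of $\psi''=U\psi$ are single-valued near $w=0$ for all~$\zeta$.
\end{lemma}

\begin{proof}
Let $\nu:=\ord_wq$. Then $\nu\leqslant0$ and $\ord_wh\geqslant\nu$.
If $\ord_wV<-2$, the lowest term of~$L_qV$ has the nonzero factor $2\nu+\ord_wV$ and cannot cancel.
Thus $V=V_0w^{-2}+o(w^{-2})$ with a constant~$V_0$.

Assign the weight~1 to~$w$ and the weight~$-2$ to~$\tau$ and~$\eta$.
The lowest-weight part of~$U$ is $U^0:=\tau+V_0w^{-2}$.
Let $q^0$ be that of~$q$, and let $\omega\leqslant-2m$ be its weight.
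All terms of~$h$ have weight at least $\omega-2$, and hence $M_{U^0}q^0=0$. The formula
\begin{gather}\label{eq:Indicial}
M_{U^0}w^j=2\tau jw^{j-1}-\tfrac12(j-1)\big(j(j-2)-4V_0\big)w^{j-3}
\end{gather}
shows that a nonzero finite sum of powers of~$w$ annihilated by~$M_{U^0}$ has highest exponent~0.
Since the exponents split into classes modulo~2, such a sum is a multiple of a Laurent polynomial $R=1+\dots+R_lw^{-2l}$ with $R_l\ne0$, and $V_0=l(l+1)$.
So $q^0=c^0(\zeta)R$ and $\omega\in\mathbb Z$.

Let $s-2$ and $\omega+s'$ be the least noninteger weights in~$U$ and~$q$, where $s,s'\in(0,\infty]$, and suppose that $\min(s,s')<\infty$.
The noninteger weights in~$h$ are at least $\omega-2+\min(s,s')$.
If $s'<s$, then $M_{U^0}$ annihilates the part of~$q$ of weight $\omega+s'$, which is impossible.
So $s\leqslant s'$, and the terms of weight $\omega+s-3$ give
\begin{gather}\label{eq:Perturb}
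M_{U^0}q^1+c^0L_RU^1=0,\quad U^1=c_1\eta w^s+c_2w^{s-2},\quad (c_1,c_2)\ne(0,0),
\end{gather}
where $q^1$ is a finite sum of noninteger powers of~$w$.

Set $\tau=1$. The equation $\psi''=U^0\psi$ has solutions $\psi_\pm={\rm e}^{\pm w}(1+\cdots)$,
where the dots denote polynomials in~$w^{-1}$ without constant term.
We have $R=\psi_+\psi_-$, $M_{U^0}\psi_-^2=0$ and $\psi_-=(2w/\pi)^{1/2}K_{l+1/2}(w)$.
For a finite sum~$\phi$ of noninteger powers of~$w$, define $[\phi]:=\int_0^\infty\phi\psi_-^2\,{\rm d}w$ termwise by analytic continuation in the exponent.
Integration by parts is valid for such integrals. It gives $[M_{U^0}q^1]=0$ and
\[
[L_RU^1]=\big[(\psi_+'\psi_--\psi_+\psi_-')U^1\big]=2[U^1].
\]
By \cite[Eq.~6.576.4]{grad}, for noninteger~$j$ we have
\[
[w^{j-2}]=\frac{2^{j-2}}{\pi\Gamma(j)}\,\Gamma\Big(\frac j2\Big)^2\,\Gamma\Big(\frac{j+1}2+l\Big)\Gamma\Big(\frac{j-1}2-l\Big)\ne0.
\]
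Thus $[U^1]\ne0$ for generic~$\eta$, which contradicts~\eqref{eq:Perturb}.
Hence $U$ and~$q$ are Laurent series.

The lowest power of~$w$ in $M_Uq=h$ gives $\nu=-2l$ by~\eqref{eq:Indicial}.
For~\eqref{eq:S}, put $\varphi=P=0$. Fix a generic~$\zeta$, and let $\psi=w^{l+1}+\cdots$ solve $\psi''=(U-\frac12\varphi)\psi$.
The Laurent series $\tilde\psi:=q\psi'+(P-\frac12q')\psi$ has order exactly~$-l$.
The expression $\tilde\psi''-(U+\frac12\varphi)\tilde\psi$ equals $h\psi$ for~\eqref{eq:S} and 0 for~\eqref{eq:L}, so it is $O(w^{l+1})$.
The Frobenius obstruction to a logarithm-free solution of order~$-l$ occurs at the power~$w^{l-1}$, and therefore it vanishes.
It is polynomial in~$\zeta$, and adding~$\frac12\varphi$ to~$U$ only shifts~$\zeta$.
So all solutions of $\psi''=U\psi$ are single-valued for all~$\zeta$.
It remains to apply the cited result to $v=\eta g+V$ for each~$\eta$.
\end{proof}

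\section{Admissible pencils}\label{sec:Pencils}

\begin{lemma}\label{lem:Pencils}
Let \eqref{eq:S} or~\eqref{eq:L} have a solution, and let $V$ be algebraic over~$F$.
Then in a suitable coordinate~$z$ one of the following cases holds.
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] $\Pi=\langle{\rm e}^{az},{\rm e}^{bz}\rangle$ with $a\ne b$, $q_m=c(\zeta)$,
and $V$, $q$, $P$ are finite sums of exponentials~${\rm e}^{jz}$, $j\in\mathbb Qa+\mathbb Qb$, with coefficients independent of~$z$.
\item[\rm(b)] $\Pi=\langle{\rm e}^{az},z{\rm e}^{az}\rangle$ with $a\ne0$, $q_m=c(\zeta)$,
and $V$, $q$, $P$ are finite sums of exponentials~${\rm e}^{jz}$, $j\in\mathbb Qa$, with coefficients polynomial in~$z$.
\item[\rm(c)] $\Pi=\langle1,z\rangle$, and $V$, $q$, $P$ are polynomial in~$z$.
\item[\rm(d)] $W=\tau z+\eta(z^2+1)$, $q_m=c(\zeta)(\tau z+2\eta)$, and $V$, $q$, $P$ are rational in~$z$.
The finite poles of~$V$ are among the points $z=\pm1$.
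\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: $\rho'/\rho$ is algebraic over~$\CC(x)$.}
Realize the solutions of the equation from Lemma~\ref{lem:ODE}(ii) as holomorphic functions on a disk where $\pi\ne0$.
If the identity component of its Galois group preserves the line~$\CC\rho$, we are done.
Otherwise there is a subgroup $\{\sigma_s\}$ as above such that $\sigma_s\rho$ contains at least two powers of~$s$.
For a generic point~$x_0$ we can then choose $s\ne0$ with $(\sigma_s\rho)(x_0)=0$.
The restriction of~$\sigma_s$ to~$F$ extends to a differential embedding of the algebraic extension~$F(V)$
into the field of convergent Puiseux series at~$x_0$.
In this way we obtain a new solution with the same~$\pi$, for which $\rho$ is holomorphic and vanishes at~$x_0$.

In the coordinate $w=\int_{x_0}^x\rho\,{\rm d}x$, its pencil is $\langle1,x-x_0\rangle$, and $q_m$ becomes $r:=\rho q_m$.
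The form~$r$ is holomorphic in~$x$, and $2\theta r'+\eta r$ is the product of~$\rho$ and a polynomial.
If $r(x_0)=0$ identically in~$\zeta$, then $r$ vanishes to a higher order than~$\rho$, which contradicts $\pi(x_0)\ne0$.
So Lemma~\ref{lem:Local} applies, and $x$ is a Laurent series in~$w$.
This is impossible since $w=O\big((x-x_0)^2\big)$.

\emph{Step 2: $q_m$ has no poles.}
Let $C$ be the compact Riemann surface of the field $\CC(x,\rho'/\rho)$.
By Lemma~\ref{lem:ODE}(i), the coefficients of~$q_m$ are meromorphic vector fields on~$C$.
In a local parameter~$\xi$ at a point of~$C$,
\begin{gather}\label{eq:OnCurve}
2q_m'+\frac{W'}Wq_m=\frac{h_{m+1}}W.
\end{gather}
Here $W'/W$ is meromorphic.
The right-hand side is linear fractional in~$x$ and is holomorphic at the point for generic~$\zeta$.
If $q_m$ has a pole of order $k\geqslant1$, then $W'/W=2k/\xi+O(1)$, so $W$ has a zero of order~$2k$.
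Choose a basis of~$\Pi$ with $\ord_\xi f=2k<\ord_\xi g$.
In the coordinate $w=\int f^{1/2}{\rm d}\xi$, which is of order $k+1$ in~$\xi$, Lemma~\ref{lem:Local} applies.
It follows that $x$ and~$\rho^2$, and thus all meromorphic functions on~$C$, are Laurent series in~$w$.
This is false for a function of order one in~$\xi$.

\emph{Step 3: the pencil.}
If the coefficients of~$q_m$ are proportional, choose~$z$ with $q_m=c(\zeta)$.
Then $\Pi$ is invariant under~$\p_z$ by~\eqref{eq:Top}, which gives the pencils in (a), (b) and~(c).

Otherwise $C$ carries two independent holomorphic vector fields, and so it is the Riemann sphere.
By~\eqref{eq:OnCurve}, $q_m$ vanishes at each point where $W'/W$ has a pole for generic~$\zeta$.
Hence there is at most one such point.
There is at least one, since the sphere has no nonzero holomorphic quadratic differentials.
Place it at $z=\infty$. Then $q_m=c(\zeta)(c_0+c_1z)$ with coprime nonconstant forms~$c_0$ and~$c_1$.
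The function~$W$ is entire, and $W'/W=O(1/z)$ by~\eqref{eq:OnCurve}, so $\Pi$ consists of polynomials.
If $\Pi$ is invariant under~$\p_z$, we have the pencil in~(c).

If it is not, the relation $c_0W'+c_1zW'\equiv0$ modulo~$\Pi$ shows that $c_0$ and~$c_1$ are linear and that
$W'\equiv c_1\phi$ and $zW'\equiv-c_0\phi$ for a fixed polynomial $\phi\notin\Pi$.
A zero of~$c_1$ gives $g\in\Pi$ with $g'\in\Pi$ and $zg'\notin\Pi$.
Hence $\Pi=\langle g,g'\rangle$, $k:=\deg g\geqslant2$, and $zg'$ and~$zg''$ belong to $\Pi+\CC\phi=\langle g,g',g''\rangle$.
The condition on~$zg''$ gives $g=z^k+\kappa$ up to a factor and a shift of~$z$.
The conditions on~$zg'$ then give $\kappa\ne0$ and $k=2$.
After scaling~$z$, we obtain the pencil and the form~$q_m$ in~(d).

\emph{Step 4: the potential.}
In each of the four cases, the elements of~$\Pi$ have no common zero in the $z$-plane, and neither have the coefficients of~$q_m$.
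Being algebraic over~$F$, the function~$V$ continues to this plane with at most algebraic singularities,
and Lemma~\ref{lem:Local} applies to each of its branches at each point.
Thus $V$ is meromorphic in the plane.
A pole requires $l\geqslant1$, and hence it is a zero of $fg'-f'g$.
So $V$ is entire in (a)--(c) and can have poles only at $z=\pm1$ in~(d).
In (c) and~(d), $V$ is algebraic over~$\CC(z)$, and thus it is rational.

In (a) and~(b), we have $x={\rm e}^{(b-a)z}$ and $x=z$, respectively, $\rho$ is an exponential function of~$z$, and $\rho'/\rho\in\CC(x)$.
We claim that $V$ is a finite sum of terms $v_j(x)\rho^j$ that are entire in~$z$, with $j\in\mathbb Q$ and algebraic functions~$v_j$.
This is clear if $\rho$ is algebraic.
Otherwise, expand~$V$ in a Puiseux series in~$\rho^{-1}$ over the algebraic closure of~$\CC(x)$.
By Lemma~\ref{lem:ODE}(iii), all but finitely many terms of~$V/\rho$ are annihilated by~$\Lambda$.
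They are linearly independent, so the series is finite.
For each $s\in\CC$, the substitution $\rho^j\mapsto{\rm e}^{sj}\rho^j$ gives a solution with the same~$\Pi$ and~$q_m$, whose potential is again entire.
Hence each term is entire.
It follows that $v_j$ is a Laurent polynomial in a root of~$x$ in~(a) and a polynomial in~(b).
The assertions on~$q$ and~$P$ follow from Lemma~\ref{lem:ODE}(i).
\end{proof}

For later use, note that
\begin{gather}\label{eq:hTop}
h_{m+1}=cW'\ \ \mbox{in (a) and (b)},\qquad
h_{m+1}=c\big((3\tau^2+4\eta^2)z+4\tau\eta(z^2+1)\big)\ \ \mbox{in (d)}.
\end{gather}

\section{Admissible potentials}\label{sec:Pot}

\subsection{Symmetries that are affine in $(t,y)$}

Direct substitution shows that, for the exceptional equations, \eqref{eq:S} has the solutions
\begin{gather}\label{eq:ExcSol}
\begin{split}
&\mathcal E_1\colon\quad q=2\eta x-3,\quad h^1=4\tau\eta-3,\quad h^2=8\eta^2,\\
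&\mathcal E_2,\dots,\mathcal E_5\colon\quad q=\tau x+2\kappa\eta-2\gamma+\varrho,\quad h^1=3\tau^2+4\kappa\eta^2-4\gamma\eta,\quad h^2=4\tau\eta,
\end{split}
\end{gather}
where
\begin{gather*}
\mathcal E_2\colon\ \varrho=0;\qquad
\mathcal E_3\colon\ \kappa=0,\ \gamma=1,\ \varrho=x^{-1};\\
\mathcal E_4\colon\ \kappa=1,\ \gamma=\tfrac14,\ \varrho=(x-1)^{-1}-(x-1)^{-2};\qquad
\mathcal E_5\colon\ \gamma=0,\ \varrho=-4\kappa(x^2-\kappa)^{-2}.
\end{gather*}
In each case, $h^1$ and~$h^2$ are coprime.

\begin{proposition}\label{pro:S}
The system~\eqref{eq:S} has a solution if and only if the equation is equivalent to an exceptional one or to one for which $(f,g,V)$ is among
\begin{gather}\label{eq:LieList}
({\rm e}^{az},{\rm e}^{bz},\gamma)\ \ \mbox{with}\ \ ab(a-b)\ne0,\quad
({\rm e}^z,z{\rm e}^z,\gamma),\quad (1,{\rm e}^z,\gamma z),\quad (1,z,\gamma z^2).
\end{gather}
Unless the equation is equivalent to one from the last family, the pairs $(h^1,h^2)$ of all solutions are proportional over~$\CC(\zeta)$.
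\end{proposition}

\begin{proof}
A solution of Lie type has $q=c(\zeta)$ in a suitable coordinate, and then \eqref{eq:S} means that $f',g',V'\in\Pi$.
This gives exactly the list~\eqref{eq:LieList}, for which $q=1$, $h=U'$ is a solution.
For a solution that is not of Lie type, Lemmas~\ref{lem:Algebraic} and~\ref{lem:Pencils} leave four cases.
We treat the easier ones first.

\medskip\noindent{\bf Case (c).}
If $\deg V\geqslant3$, then $\deg_zM_Uq\geqslant2$, which is impossible. So $V=\gamma z^2$ modulo~$\Pi$.

\medskip\noindent{\bf Case (d).}
The degree of~$q$ at infinity is at least one, so the same comparison gives $V=O(z^2)$.
Modulo~$\Pi$, the potential is the sum of a constant~$\gamma$ and its principal parts at $z=\pm1$.
At $z=1$, in the coordinate $w=\frac23(z^{3/2}-1)$ the pencil is spanned by 1 and $z+z^{-1}-2=w^2-\frac32w^3+\cdots$.
Hence $l\leqslant1$ in Lemma~\ref{lem:Local}, and by symmetry the same holds at $z=-1$.
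At a pole we thus have $U=2s^{-2}+u_{-1}s^{-1}+u_0+u_1s+\cdots$ with $s=z\mp1$, and the absence of logarithms means that
\[
u_{-1}^3-4u_{-1}u_0+4u_1=0.
\]
Since $W'(\pm1)=\pm W(\pm1)$, the terms with~$\zeta$ give $u_{-1}=\pm1$.
The remaining terms give $\gamma=\frac14$ if there is one pole and $\gamma=0$ if there are two.
According to the number of poles, we obtain $\mathcal E_2$, $\mathcal E_4$ or~$\mathcal E_5$.

\medskip\noindent{\bf Case (a).}
Order the group $\mathbb Qa+\mathbb Qb$ in any way compatible with addition.
The largest exponent~$\nu$ of~$q$ is nonnegative because $q_m=c(\zeta)$.
If the largest exponent~$j$ of~$U$ is positive, then $M_Uq$ contains~${\rm e}^{(\nu+j)z}$ with the factor $2\nu+j\ne0$,
and so $\nu=0$ and $j=\max(a,b)$.
Since $q$ has a nonzero exponent, all exponents of~$U$ are nonpositive rational multiples of it.
After scaling~$z$, all exponents are therefore integers, $0\leqslant a<b$, those of~$U$ lie in $[0,b]$, and those of~$q$ are nonpositive.
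Let $-N<0$ be the least exponent of~$q$.
The coefficient of~${\rm e}^{-Nz}$ shows that the constant term of~$U$ is~$N^2/4$, whence $a>0$.
Changing~$V$ modulo~$\Pi$ and dividing~$q$ by a function of~$\zeta$, we have
\[
U=\frac{N^2}4+\sum_{j=1}^bU_j{\rm e}^{jz},\quad U_a=\tau,\quad U_b=\eta,\qquad
q=\bar q(\zeta)+r,\quad r=\sum_{n=-N}^{-1}r_n{\rm e}^{nz},\quad r_{-N}=1,
\]
where the other~$U_j$ are constants. The negative exponents in~\eqref{eq:S} give
\begin{gather}\label{eq:Rec}
\tfrac12n(n^2-N^2)r_n=\sum_{j\geqslant1}(2n-j)U_jr_{n-j},\quad -N<n<0.
\end{gather}
Thus $M_Ur=\sum_{n=0}^{b-1}e_n{\rm e}^{nz}$, and the remaining conditions are
\begin{gather}\label{eq:en}
e_n+nU_n\bar q=0,\quad 0\leqslant n<b,\quad n\ne a.
\end{gather}

Regard the~$U_j$ for a moment as indeterminates of weights~$j$.
Then $r_n$ and~$e_n$ are homogeneous of weight $N+n$.
Let $c(T)$ be the coefficient of a monomial~$T$ in the corresponding~$r_n$.
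Set $c(T):=0$ if the weight of~$T$ is at least~$N$ or if $T$ contains a negative power.
In~\eqref{eq:Rec}, the numerical factor on the left is positive and those on the right are negative.
Hence, \emph{for each monomial~$T$ of weight less than~$N$, the coefficient $c(T)$ is nonzero and has the sign $(-1)^{\deg T}$}.
For example, $c(U_j)=2/(j(j-N))$ for $j<N$.
The coefficient in~$e_n$ of a monomial~$T$ of weight $N+n$ is
\[
e(T)=\sum_j(2n-j)\,c(T/U_j).
\]

Let $k$ be the least positive exponent of~$V$, where $k:=\infty$ if $V'=0$.
When the constants are substituted back, the monomials $\tau^i\eta^j$ and $\tau^i\eta^jU_k$ cannot cancel with others in~$e_n$.
By~\eqref{eq:en}, each $e_n$ with $n\ne a$ vanishes if $n<k$ and is a constant multiple of~$e_k$ if $n\geqslant k$.
We obtain the following rule.
\begin{itemize}
\item[(R)] If $T=\tau^i\eta^j$ or $T=\tau^i\eta^jU_k$ has weight $N+n$, where $n\ne a$ and $e(T)\ne0$,
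then $k\leqslant n$ and $ia+jb\leqslant N+k$.
\end{itemize}
In particular, $e(\tau^i\eta^j)\ne0$ implies $n\in\{a,k\}$, and no monomial $\tau^i\eta^j$ has weight~$N$.
Let $I$ be the largest integer with $Ia<N$, and set $n_0:=(I+1)a-N\in[0,a)$ and $d:=b-a$.

\smallskip\noindent\emph{Subcase $n_0=a/2$.}
If $k<a/2$, then $e(\tau^{I+1}U_k)=2k\,c(\tau^IU_k)\ne0$, which violates~(R).
If $a/2\leqslant k<\infty$, then
\[
e(\tau^IU_k)=(k-a)\big(2c(\tau^{I-1}U_k)+c(\tau^I)\big)\ne0,\quad n=k-a/2<k,
\]
so $n=a$. Hence $k\in\{3a/2,\infty\}$.
The same formula with $b$ instead of~$k$ gives $e(\tau^I\eta)\ne0$, and so $b-a/2\in\{a,k\}$.
Thus $(b,k)=(3a/2,\infty)$ or $(b,k)=(2a,3a/2)$.
If $I\geqslant1$, then $\tau^{I-1}\eta$ violates~(R), with $n=0$ or $n=a/2$, respectively.
Therefore $a=2N$ and $r={\rm e}^{-Nz}$.
For $b=2a$, the coefficient of~$\eta$ in~$M_Ur$ is $2N{\rm e}^{3Nz}$, so $V'$ is proportional to~${\rm e}^{3Nz}$ by~\eqref{eq:en}.
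In the coordinate $\tilde z={\rm e}^{Nz}$, we obtain the triple $(1,\tilde z,0)$ or, after scaling, the equation~$\mathcal E_1$.

\smallskip\noindent\emph{Subcase $n_0\ne a/2$.}
Now $e(\tau^{I+1})\ne0$, and so $k=n_0$.
Suppose that $I\geqslant1$.
The monomial $\tau^I\eta$ has $n=k+d$, and $n\ne a$ since otherwise $\tau^{I-1}\eta$ has weight~$N$. By~(R),
\begin{gather}\label{eq:Corner}
(2n-a)\,c(\tau^{I-1}\eta)+(2n-b)\,c(\tau^I)=0.
\end{gather}
If $n>a$, the first term vanishes, while $2n-b=n+k-a>0$.
Hence $n<a$, and the signs in~\eqref{eq:Corner} give $a<2n<b$.
The monomial $\tau^{I-1}\eta^2$ has weight $N+n+d$ with $b/2<n+d<b$.
So $e(\tau^{I-1}\eta^2)\ne0$ and $n+d=a$.
Then $I=1$, since otherwise $\tau^{I-2}\eta^2$ has weight~$N$.
We get $N=a+2d$, $c(\tau)=-1/(ad)$ and $c(\eta)=-2/(bd)$, and \eqref{eq:Corner} becomes $(a-d)^2=2d^2$.
This has no solutions in positive integers.

Therefore $I=0$, $a=N+k$, and $r$ does not depend on~$\zeta$.
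By~\eqref{eq:en}, each of $L_rf$, $L_rg$ and $M_Vr$ is a constant multiple of~$V'$ modulo~$\Pi$.
The exponents of~$L_rf$ lie in $[k,a)$ and include~$k$, so $V'$ is proportional to~$L_rf$.
The exponents of~$L_rg$ exceed~$k$, so $L_rg\in\Pi$, that is, $r\in\langle{\rm e}^{-dz},{\rm e}^{-bz/2}\rangle$.

If $k\geqslant N$, then $r={\rm e}^{-Nz}$ and $b>2N$, whence $d=N$.
The expression $M_Vr=(k-2N)U_k{\rm e}^{(k-N)z}$ must vanish, and so $(k,a,b)=(2N,3N,4N)$.
In the coordinate~${\rm e}^{Nz}$, this is $\mathcal E_2$ with $\kappa=0$.

If $k<N$, then $r={\rm e}^{-Nz}+s{\rm e}^{(k-N)z}$ with $s=c(U_k)U_k\ne0$, and thus $b=2N$ and $d=N-k$.
Since $L_rf=(k-N){\rm e}^{kz}+(3k-N)s{\rm e}^{2kz}$, we have $V=N^2/4+U_k{\rm e}^{kz}+U_{2k}{\rm e}^{2kz}$, where $U_{2k}=0$ only if $N=3k$. Then
\[
M_Vr=\big(2(k-N)U_{2k}+(3k-2N)sU_k\big){\rm e}^{(2k-N)z}+2(2k-N)sU_{2k}{\rm e}^{(3k-N)z}.
\]
The first coefficient vanishes because $2k-N<k$. This excludes $U_{2k}=0$.
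So $V'$ has two terms, and the second coefficient vanishes as well.
Hence $(N,a,b)=(2k,3k,4k)$ and $U_{2k}=U_k^2/k^2$.
In the coordinate $k^{-2}U_k{\rm e}^{kz}$, this is~$\mathcal E_3$.

\medskip\noindent{\bf Case (b).}
Scale~$z$ so that all exponents are integers and $a>0$.
We compare the extreme exponents as in case~(a), together with the degrees in~$z$ of their coefficients.
Modulo~$\Pi$, the exponents of~$V$ lie in $[0,a)$, and its term with zero exponent is a constant~$N^2/4$.
After normalization, $q=\bar q(\zeta)+r$, where $r={\rm e}^{-Nz}+\cdots$ has only negative exponents. Moreover,
\[
M_Ur=-\bar qV'.
\]
The operator $\p_z(\p_z^2-N^2)$ is invertible on $\CC[z]{\rm e}^{nz}$ for $-N<n<0$, so $r$ is again determined recursively.
Define $I$ and~$n_0$ as above, and let $\theta=\tau+z\eta$.
The top-degree part in~$\zeta$ of the coefficient of~${\rm e}^{(Ia-N)z}$ in~$r$ is a form $G(\theta,\eta)$ with $G(\theta,0)=c(\tau^I)\theta^I\ne0$.
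That of the coefficient of~${\rm e}^{n_0z}$ in~$M_Ur$ is
\[
(2n_0-a)\theta G+\eta(2\theta G_\theta+G).
\]
This form is the product of a function of~$\zeta$ and a function of~$z$, so it does not depend on~$\theta$.
Hence $2n_0=a$ and $I=0$.
Thus $a=2N$, $r$ does not depend on~$\zeta$, and both $L_rg={\rm e}^{Nz}+\cdots$ and $M_Vr$ are constant multiples of~$V'$.
The first fact gives $V=N^2/4+V_N{\rm e}^{Nz}+\cdots$ with a constant $V_N\ne0$.
Then $r={\rm e}^{-Nz}$ and $M_Vr=-NV_N+\cdots$, which contradicts the second fact.

\medskip
It remains to prove the last assertion.
From two solutions with nonproportional pairs $(h^1,h^2)$, we can form a solution with $h^1/h^2=\tau^3/\eta^3$.
For solutions of Lie type and in cases (a), (b) and~(d), the ratio of the top-degree parts of~$h^1$ and~$h^2$
is a rational function of~$\tau/\eta$ of degree at most two, see~\eqref{eq:hTop}.
So we are in case~(c).
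\end{proof}

\subsection{Symmetries that are exponential in $(t,y)$}

\begin{proposition}\label{pro:L}
If \eqref{eq:L} has a solution, then up to equivalence
\[
(f,g,V,\varphi)=(1,{\rm e}^z,\gamma{\rm e}^{2z},\lambda{\rm e}^z)\quad\mbox{or}\quad(f,g,V,\varphi)=(1,z,\gamma z^2,\lambda),
\]
where $\lambda^2=4n^2\gamma\ne0$ with $n\in\mathbb Q$.
For a fixed equation, only countably many $\varphi\in\Pi$ occur.
\end{proposition}

\begin{proof}
Here $h_{m+1}=P_{m+1}\varphi$.
By Lemmas~\ref{lem:Algebraic} and~\ref{lem:Pencils} and by~\eqref{eq:hTop},
we are either in case~(a) with $W=\tau+\eta{\rm e}^z$ and $\varphi=\lambda{\rm e}^z$, or in case~(c).

In the first case, all exponents are rational.
Let $n-1\geqslant0$ be the largest exponent of~$q$.
That of~$\varphi P$ is $n+1$, and hence $V=\gamma{\rm e}^{2z}+{}$lower terms, with $\lambda^2=4n^2\gamma$.
The least exponent of~$q$ is nonpositive, and comparing the least exponents shows that $V$ has no negative ones.
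Consider the equation $L_{q_{m-1}}W+q_mV'=\varphi P_m$, where $P_m$ has only the exponents 0 and~1.
Write $q_{m-1}=q_m\sum r_j{\rm e}^{jz}$ and $V=\sum V_j{\rm e}^{jz}$. For noninteger~$j$,
\[
2j\tau r_j+(2j-1)\eta r_{j-1}=-jV_j.
\]
Suppose that $V$ has a least noninteger exponent~$k$.
Then $r_{k-1}=0$, and by induction $r_{k+i}$ is a polynomial in~$\eta$ of degree exactly~$i$ for each $i\in\mathbb N_0$.
This is impossible for a finite sum. So $V=\gamma{\rm e}^{2z}$ modulo~$\Pi$.

In case~(c), let $n:=\deg_zP$. The leading terms in~$z$ give $\deg V=2+2\deg\varphi$.
If $\varphi=\lambda$, they also give $\lambda^2=4n^2\gamma$, as required.
Otherwise, an affine change of~$z$ makes $\varphi=\lambda z$ and $V=z^4+\cdots$, and then $\lambda=\pm2n$.
Assign the weights 1, 3 and~4 to $z$, $\eta$ and~$\tau$.
The highest-weight part of~\eqref{eq:L} provides polynomials $(q^0,P^0)\ne(0,0)$ with
\[
L_{q^0}U^0=\lambda zP^0,\quad 2(P^0)'=\lambda zq^0,\quad U^0:=z^4+\eta z+\tau.
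\]
The existence of such a pair of bounded degree in~$z$ is a Zariski-closed condition on~$\zeta$.
So it also holds for $U^0=z^4-4z+3=(z-1)^2(z^2+2z+3)$.
The function $P^0+q^0(U^0)^{1/2}$ is then nonzero and holomorphic near $z=1$.
Its logarithmic derivative equals $\pm nz(U^0)^{-1/2}$ and has the noninteger residue $\pm n/\sqrt6$, a contradiction.

By Lemma~\ref{lem:Equiv}, the coordinate~$z$ is unique up to a shift in the first normal form and up to an affine change in the second.
These changes preserve the relation $\lambda^2=4n^2\gamma$, which proves the last assertion.
\end{proof}

\section{Classification of generalized symmetries}\label{sec:Main}

\begin{lemma}\label{lem:Finite}
For any equation from~$\mathcal K$, each space~$\Upsilon^n$ is finite-dimensional and does not change when the domain is shrunk.
The coefficients of its elements are analytic in~$x$ and are exponential polynomials in $(t,y)$.
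A factor ${\rm e}^{\lambda t+\mu y}\ne1$ occurs only if \eqref{eq:L} has a solution with $\varphi=\lambda f+\mu g$.
Each generalized symmetry is equivalent to $(\mathrm Qu+v)\p_u$, where $\mathrm Q\in\Upsilon$ and $v=v(t,x,y)$ solves the equation.
\end{lemma}

\begin{proof}
We solve~\eqref{eq:Det} by descending degree in~$\zeta$, starting from $q_n=0$.
The second equation gives~$p_j$ from~$q_j$ and $p_j|_{x=x_0}$ by integration in~$x$.
The first one then gives~$q_{j-1}$ by Lemma~\ref{lem:Inverse}.
Thus all coefficients of~$\mathrm Q$ are finite sums of products of fixed analytic functions of~$x$
and derivatives of the tuple~$p^0(t,y)$ of coefficients of $p|_{x=x_0}$.
After splitting with respect to~$x$, the system~\eqref{eq:Det} becomes a linear system for~$p^0$ with constant coefficients.

The common zeros of the maximal minors of its matrix are the points $(\lambda,\mu)$
for which it has a nonzero solution of the form ${\rm e}^{\lambda t+\mu y}\cdot{\rm const}$.
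By Proposition~\ref{pro:L}, this algebraic set is countable, and hence it is finite.
The minors annihilate each component of~$p^0$.
By the Nullstellensatz, the ideal they generate contains a power of the ideal of this finite set.
This proves the assertions on~$\Upsilon^n$.

Let $\chi$ be the characteristic of a generalized symmetry, depending on parametric derivatives of order at most~$n$.
Linearizing the invariance condition, we see that the Fr\'echet derivative of~$\chi$ along any solution belongs to~$\Upsilon^n$.
Write it as $\sum c_i\mathrm Q_i$ in a basis of~$\Upsilon^n$.
By analyticity, sufficiently high jets of the~$\mathrm Q_i$ at any given point are linearly independent.
Hence the~$c_i$ are locally differential functions of~$u$, and they are constant on each solution.
The equality $\D_tc_i=0$ shows that $c_i$ involves no parametric derivatives, since $\D_t$ raises the order of each of them.
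So the~$c_i$ are constants, and $\chi=\sum c_i\mathrm Q_iu+v(t,x,y)$.
\end{proof}

\begin{theorem}\label{thm:Main}
The generalized symmetries of an equation from the class~$\mathcal K$ are exhausted, up to equivalence of symmetries,
by the vector fields $(\mathrm Qu+v)\p_u$, where $\mathrm Q\in\Upsilon$ and $v$ is a solution.
Up to complex equivalence of equations, the complexification of~$\Upsilon$ is given by the first applicable case below.
\begin{enumerate}\itemsep=0ex
\item $(f,g,V)=(1,x,\gamma x^2)$. It is the second Weyl algebra, generated by four Lie-symmetry operators.
\item $(f,g,V)=(1,{\rm e}^x,\gamma{\rm e}^{2x})$. It is generated by~$\D_t$ and three Lie-symmetry operators spanning ${\rm sl}(2,\CC)$.
\item $(f,g,V)$ belongs to the list~\eqref{eq:LieList}. It has the basis $\D_t^i\D_y^j\mathrm Q^k$, $i,j,k\in\mathbb N_0$,
where $\mathrm Q$ is the Lie-symmetry operator~\eqref{eq:Q} with $q=1$ and $h=U'$.
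\item The equation is one of $\mathcal E_1$, \dots, $\mathcal E_5$. It has the basis $\D_t^i\D_y^j\mathrm Q^k$, $i,j,k\in\mathbb N_0$,
where $\mathrm Q$ is the second-order operator given by~\eqref{eq:Q} and~\eqref{eq:ExcSol}. Here $\Upsilon^1=\langle1,\D_t,\D_y\rangle$.
\item Otherwise, it is the polynomial algebra in~$\D_t$ and~$\D_y$.
\end{enumerate}
The algebra~$\Upsilon$ is not generated by Lie-symmetry operators if and only if
the equation is equivalent, by a real transformation, to one of $\mathcal E_1$, \dots, $\mathcal E_5$ with real parameters.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:Finite} gives the first assertion.
It also shows that the elements of~$\Upsilon$ extend holomorphically, which justifies the use of complex transformations.

\emph{Case 1.}
By Proposition~\ref{pro:L} and the proof of Lemma~\ref{lem:Finite}, the coefficients of any $\mathrm Q\in\Upsilon$ are polynomial in $(x,y)$.
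Eliminating~$\D_t$ instead of~$\D_x^2$, we view~$\mathrm Q$ as an analytic function of~$t$ with values in the Weyl algebra generated by $x$, $y$, $\D_x$ and~$\D_y$.
The invariance condition is $\mathrm Q_t=[\mathrm H,\mathrm Q]$ with $\mathrm H:=\D_x^2-x\D_y-\gamma x^2$.
Hence evaluation at $t=0$ is an injective homomorphism.
The span of the four generators is invariant under $\mathop{\rm ad}\mathrm H$, so each generator is the value of a Lie-symmetry operator.

\emph{Cases 3--5.}
The system~\eqref{eq:L} has no solutions, so the elements of~$\Upsilon$ are polynomial in $(t,y)$.
The algebra~$\Upsilon$ is closed under differentiating coefficients with respect to~$t$ and~$y$.
Consider an element of degree~$k$ in $(t,y)$, and let $\Phi$ be its part of degree~$k$.
By the remark after Lemma~\ref{lem:Inverse}, $\Phi$ is a form in $(t,y)$ with coefficients in~$\CC[\zeta]$.
These top parts multiply under composition.
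If $k\geqslant1$, each nonzero derivative of~$\Phi$ of order $k-1$ comes from a solution of~\eqref{eq:S}.
By Proposition~\ref{pro:S}, this proves Case~5.

In Cases~3 and~4, all these derivatives are proportional to the top part $\ell=th^1+yh^2$ of the operator~$\mathrm Q$ in the statement.
Hence $\Phi=c(\zeta)\ell^k$ with a rational function~$c$.
The polynomials~$h^1$ and~$h^2$ are coprime: in Case~3 they are $(a\tau,b\eta)$, $(\tau+\eta,\eta)$ or $(\gamma,\eta)$ with $\gamma\ne0$.
So $c$ is a polynomial.
Subtracting $c(\zeta)\mathrm Q^k$ and using induction on~$k$, we see that the listed monomials span~$\Upsilon$.
They are independent because their top parts are.
In Case~4, $\ell$ has degree two in~$\zeta$, so an element of positive degree in $(t,y)$ has order at least two.

\emph{Case 2.}
In the canonical coordinate, the equation is equivalent to $u_t+xu_y=x^2u_{xx}-\gamma x^2u$.
If $\gamma=\nu^2\ne0$, the point transformation
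$\tilde t=t$, $\tilde x=2\nu x{\rm e}^{2\nu y}$, $\tilde y={\rm e}^{2\nu y}$, $\tilde u={\rm e}^{-\nu x}u$ makes $\gamma=0$.
For $\gamma=0$, the system~\eqref{eq:L} has no solutions by Proposition~\ref{pro:L} and Lemma~\ref{lem:Equiv}.
The preceding argument with $\ell=y\eta$ shows that every top part is of the form $c(\zeta)y^k$.
Thus the kernel of $\mathop{\rm ad}\D_y$ in~$\Upsilon$ is~$\CC[\zeta]$.
The Lie-symmetry operators $\D_y$, $x\D_x+y\D_y$ and $2xy\D_x+y^2\D_y+x$ span ${\rm sl}(2,\CC)$, see~\cite{KP}.
Each~$\Upsilon^n$ is a finite-dimensional module over this algebra, and hence it is generated as a module by the kernel of $\mathop{\rm ad}\D_y$.

\emph{The last assertion.}
Being generated by~$\Upsilon^1$ is not affected by complexification.
The exceptional equations do not fall under Cases~1 and~2, by Lemma~\ref{lem:Equiv}.
They do not fall under Case~3, since their coprime pair $(h^1,h^2)$ is unique up to a constant factor and has degree two.

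It remains to consider real forms.
Let a complex coordinate~$z(x)$ bring a real equation to an exceptional form.
The coefficients of~$q_m$ span $\langle\p_z,z\p_z\rangle$ or $\langle z\p_z\rangle$, independently of the solution of~\eqref{eq:S}.
In the latter case, the vector field $z\p_z$ is normalized by its eigenvalues $\{2,4\}$ or $\{3,4\}$ on~$\Pi$.
So $z$ is unique up to an affine change.
In particular, its complex conjugate is an affine function of~$z$, and an affine change makes~$z$ real.
A real affine change then reduces~$\Pi$ to $\langle1,z^2\rangle$ or $\langle z,z^2+\kappa\rangle$ with real~$\kappa$.
This gives $\mathcal E_2$ and~$\mathcal E_5$ with real parameters.
For $\mathcal E_1$, $\mathcal E_3$ and~$\mathcal E_4$, a real scaling normalizes, respectively,
the coefficient of~$z$ in~$V$, the residue of~$V$ and the position of the only pole of~$V$.
\end{proof}

\section{Power diffusivity and the superclass}\label{sec:Power}

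\begin{corollary}\label{cor:Power}
For all real~$\alpha$ and~$\beta$, the algebra~$\Upsilon$ of the equation~$\mathcal F_{\alpha\beta}$ is generated by Lie-symmetry operators.
If $\beta\notin\{0,2,3,5\}$, it has the basis
\[
\D_t^i\D_y^j\big((2-\beta)t\D_t+(x-\alpha)\D_x+((3-\beta)y-\alpha t)\D_y\big)^k,\quad i,j,k\in\mathbb N_0.
\]
\end{corollary}

\begin{proof}
The change $(x,y)\mapsto\pm(x-\alpha,y-\alpha t)$ makes $\alpha=0$ and $x>0$.
In the coordinate $z=\ln x$, we then have $(f,g,V)=({\rm e}^{(2-\beta)z},{\rm e}^{(3-\beta)z},\frac14)$.
By Lemma~\ref{lem:Equiv}, this is Case~3 of Theorem~\ref{thm:Main} if $\beta\notin\{0,2,3,5\}$.
The values $\beta\in\{0,5\}$ and $\beta\in\{2,3\}$ give Cases~1 and~2 with $\gamma=0$.
\end{proof}

The eight exponents found in~\cite{KCP} can now be characterized by symmetries alone.

\begin{corollary}\label{cor:Eight}
Fix $\beta\in\mathbb R$ and consider the equations $u_t+xu_y=|x|^\beta u_{xx}+A^1(x)u_x$.

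(i) There is a drift~$A^1$ with $\dim\Upsilon^1>4$ if and only if $\beta\in\{0,2,3,5\}$.

(ii) There is a drift~$A^1$ for which $\Upsilon$ is not generated by~$\Upsilon^1$ if and only if $\beta\in\{-1,1,4,6\}$.
\end{corollary}

\begin{proof}
The pencil is~$\Pi_\beta$ for any drift, and $\dim\Upsilon^1\leqslant4$ in Cases~3--5.
So the necessity in both items follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Equiv}.
For the sufficiency in~(i), take $A^1=0$.
For~(ii), write $\mathcal E_1$, or $\mathcal E_2$ with $\kappa=0$, in the canonical coordinates $g/f$ and~$f/g$.
Then remove~$A^0$ by dividing~$u$ by a locally nonvanishing solution that depends on~$x$ only.
\end{proof}

By Theorem~\ref{thm:Main}, the algebra~$\Upsilon$ is generated by~$\Upsilon^2$ throughout the class~$\mathcal K$.
One might expect a similar bound in the superclass~$\bar{\mathcal F}$ of all linear (1+2)-dimensional ultraparabolic equations~\cite{KBP,KCP},
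whose coefficients depend on $(t,x,y)$. There is no such bound.

Let $f^1$, $f^2$ and~$f^3$ be real analytic functions of~$x$ that, together with all their derivatives, are algebraically independent over~$\mathbb R$.
For instance, one can take entire functions whose joint jets of each order at the integers form a dense set.

\begin{proposition}\label{pro:Unbounded}
For each $n\in\mathbb N$, the linear generalized symmetries of the equation
\[
u_{xx}=f^1(x)u_t+f^2(x)u_y+f^3(x)(tu_t-nyu_y),
\]
which belongs to~$\bar{\mathcal F}$ near generic points, are given exactly by the polynomials in~$\D_t^n\D_y$.
\end{proposition}

\begin{proof}
Write the equation as $u_{xx}=\mathrm Au$, and let $W=f^1\tau+f^2\eta+f^3(t\tau-ny\eta)$ be the symbol of~$\mathrm A$.
The operator $\D_t^n\D_y$ commutes with~$\mathrm A$.
A general symmetry operator $p+q\D_x$ satisfies
\[
p''+2q'\mathrm A+q\mathrm A'=[\mathrm A,p],\quad 2p'+q''=[\mathrm A,q].
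\]
If its order is~$k$, the principal symbols give $p_k'=0$ and $2(q_{k-1}W^{1/2})'=W^{-1/2}\{W,p_k\}$,
where the Poisson bracket is taken in $(t,y,\tau,\eta)$.
Fix $(t,y)$ and a generic~$\zeta$.
By Lemma~\ref{lem:Inverse}, $q_{k-1}$ is a rational function of the~$f^i$ and their derivatives.
If it is nonzero, then $q_{k-1}W^{1/2}$ is a nonconstant function of these independent quantities.
Its derivative then depends on some derivative of positive order of the~$f^i$, whereas the right-hand side does not.
Hence $q_{k-1}=0$, and $p_k$ Poisson-commutes with $\tau$, $\eta$ and $t\tau-ny\eta$.
So $p_k$ is a constant multiple of a power of~$\tau^n\eta$, and induction on~$k$ completes the proof.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:Main} classifies the generalized symmetries of the equations~\eqref{eq:K}
with no restriction on their order and none on the coefficients beyond analyticity.
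For power diffusivity, it shows that the subalgebra of generalized symmetries used in~\cite{KCP} for generating solutions
already contains all the linear ones.

The exceptional equations have a common origin.
After the Fourier transform in $(t,y)$, each of them becomes a Weber equation, possibly with one or two apparent singularities.
The second-order symmetry moves the Fourier variables along the curves on which the formal exponent at infinity is constant.
Its characteristic is nonlinear in these variables, and so Lie's method does not detect it.

We have not classified the generalized symmetries in the superclass~$\bar{\mathcal F}$.
Proposition~\ref{pro:Unbounded} shows that such a classification has to include generators of every order.

\end{document}
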